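# On the Number of Blow-ups in Principalization of Monomial Ideals and in Local Uniformization.

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification 2020: 14E15, 14M25, 13A18.*

**Abstract.** In dimension $n$, all the monomial ideals of degree at most $d$ on a regular scheme are principalized by a single sequence of at most $d^{C(n)}$ blow-ups with regular centers. For one ideal, the centers can be kept over the locus where it is not principal. This gives polynomial bounds in the theorem of De Concini and Procesi on fans, and in the principalization form of Hironaka's polyhedra game. As an application, in characteristic zero an arbitrary ideal generated in degree at most $d$ becomes monomial, along any given zero-dimensional valuation, after at most $d^{C(n)}$ étale-local blow-ups with regular centers. The bound does not depend on the valuation.

## INTRODUCTION

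Hironaka's theorem [13] says that, in characteristic zero, a non-zero ideal on a smooth variety becomes the ideal of a normal crossings divisor after finitely many blow-ups with smooth centers. Its forerunner, Zariski's local uniformization [18], deals with one valuation at a time. Neither statement says how many blow-ups are needed. For a plane curve of degree $d$ the classical answer is $O(d^2)$, and one may ask whether a power of $d$ suffices in every fixed dimension.

The general estimates are far from this. Bierstone, Grigoriev, Milman and Włodarczyk ([3], [4]) analyzed the canonical algorithm. Their bounds are primitive recursive, with up to $n+3$ nested recursions in dimension $n$. Binyamini and Novikov [5] obtain polynomial bounds for coverings by complex cells, but their charts may ramify and are not compositions of blow-ups.

The question already arises for monomial ideals, where it is combinatorial. In that setting the existence of a principalization has been proved in several forms: through Perron transforms ([18], [16]), as a theorem of De Concini and Procesi on fans [8], as a winning strategy in Hironaka's polyhedra game ([17], [19], see also [7]), and by Goward's algorithm [11]. Its use in making toric varieties projective is studied in [2]. Blow-ups have been counted by Blanco [6] for certain basic objects given by one monomial, and by Gaube and Schober [9] for one binomial. For general monomial ideals in three or more variables we know of no earlier polynomial bound.

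The difficulty is the following. Two monomials can be made comparable by a kind of Euclidean algorithm, but this enlarges the exponents of all the others. Since the number of generators grows with $d$, treating them pair by pair compounds the loss an unbounded number of times. We first subdivide until different comparisons take place in disjoint parts of the fan, and then carry them out side by side. The loss is then compounded a number of times that depends only on $n$.

This answers the question for monomial ideals, globally and in every characteristic (4.2 and 4.3). Combined with Jung's method, it also answers the étale-local form of the question for arbitrary ideals in characteristic zero (5.2). We do not obtain a global sequence of polynomial length for arbitrary ideals. Nor do we require the order of the ideal to be constant along the centers.

Chapter 1 introduces three operations on fans. The main combinatorial theorem is stated in chapter 2 and proved in chapter 3. Chapter 4 treats monomial ideals and toric varieties, and chapter 5 treats local uniformization. Two estimates announced in chapter 1 are proved in chapter 6.

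## 1. SUBDIVISIONS OF FANS.

**(1.1)** Let $O=\mathbb R^n_{\ge0}$. The *height* $h(w)$ of $w\in O$ is the sum of its coordinates.

(a) A *fan* will be a finite fan $\Sigma$ with support $|\Sigma|\subseteq O$, each of whose cones is generated by part of a basis of $\mathbb Z^n$. These generators are its *vertices*, and its two-dimensional cones are its *edges*. We write $h(\Sigma)$ for the largest height of a vertex (or $1$ if there is none). The faces of $O$ form a fan $\Sigma_O$.

(b) To *split* an edge $\langle u,w\rangle$ is to make the star subdivision at $u+w$. Each cone containing the edge is divided into two *halves*, obtained by putting $u+w$ in place of $u$ or of $w$. A *descendant* of $\Sigma$ is a fan obtained from it by finitely many splittings.

(c) A *form* is a linear form with integer coefficients. It *cuts* a cone if it takes both positive and negative values there. It cuts a fan if it cuts one of its cones.

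(d) The *section* of a cone $\sigma$ is $\sigma\cap\{h=1\}$. The *mesh* of a fan is the largest diameter of a section of one of its cones, for the norm $\|x\|=\sum|x_i|$. It is at most $2$.

**(1.2) Remarks.** (a) Every splitting creates a new vertex. So a sequence of splittings in which all heights stay $\le Q$ has length at most $(Q+1)^n$.

(b) A sequence of splittings of a subfan $\Gamma\subseteq\Sigma$ can be performed on $\Sigma$, and it creates the same vertices. It does not affect a subfan whose support meets $|\Gamma|$ only at $0$.

(c) Let $T$ be a set of vertices of $\Sigma$. We write each cone as $\tau+\rho$, where $\tau$ is spanned by its vertices in $T$ and $\rho$ by the others. The cones with no vertex in $T$ form a subfan $\Sigma\setminus T$. If we perform on $\Sigma$ a sequence of splittings of $\Sigma\setminus T$, then $\tau+\rho$ is divided into the cones $\tau+\rho'$, where $\rho'$ runs over the pieces of $\rho$.

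**(1.3) Definition.** Let $T$ be as above and $v\in T$. To *pull towards $v$* is to split, in any order, all the edges $\langle v,w\rangle$ with $w\notin T$ that are present at that moment.

The cones containing $v$ afterwards are obtained from those that contained $v$ before, on replacing each vertex $w\notin T$ by $w+v$.

**(1.4) Lemma.** *Let $\Sigma'$ be obtained by pulling $R\ge1$ times towards each vertex of $T$ in turn. Then $h(\Sigma')\le nR\,h(\Sigma)$. Each cone $\tau+\rho$ of $\Sigma'$ lies in a cone $\tau_0+\rho_0$ of $\Sigma$ such that:*

*(i) $\tau$ is a face of $\tau_0$, and $\rho\cap\tau_0=\{0\}$;*

*(ii) if a form $\ell$ is $\ge0$ on $\tau_0$, is $\ge-R$ at the vertices of $\rho_0$, and does not vanish identically on $\tau$, then $\ell\ge0$ on $\tau+\rho$.*

*Proof.* Follow the cones into which $\tau_0+\rho_0$ is divided. Their vertices outside $T$ have the form
$$w+\sum_v k_v\,v,\qquad 0\le k_v\le R,$$
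where $w$ is a vertex of $\rho_0$ and $v$ runs over the vertices of $\tau_0$. Once $v$ has been treated, $k_v=R$ for all such vertices of any cone containing $v$. This persists, since a later splitting only introduces the sum of such a vertex and an element of $T$ other than $v$.

The height bound and (i) follow. In (ii) some vertex $v$ of $\tau$ has $\ell(v)\ge1$, so $\ell\ge -R+R\ell(v)\ge 0$ at every vertex of $\rho$. ∎

The other two operations are described in the next propositions, which are proved in chapter 6.

**(1.5) Proposition.** *Let $\ell$ be a form with $|\ell|\le M$ at the vertices of $\Sigma$, where $M\ge1$. Then $\Sigma$ has a descendant $\Sigma'$, not cut by $\ell$, with $h(\Sigma')\le M(2M)^n\,h(\Sigma)$.*

**(1.6) Proposition.** *For $0<\varepsilon\le1$, every fan $\Sigma$ has a descendant $\Sigma'$ of mesh at most $\varepsilon$ with*
$$h(\Sigma')\le 4n\,(2/\varepsilon)^{4n\ln(4n)}\,h(\Sigma).$$

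## 2. STATEMENT OF THE MAIN THEOREM.

**(2.1)** From now on $d\ge2$ is an integer, and $\mathcal L_d$ is the set of forms whose coefficients have absolute value at most $d$. The letters $c$ and $C$ denote effectively computable constants that depend only on $n$.

**(2.2) Theorem.** *Every fan $\Sigma$ has a descendant $\Sigma'$ which is cut by no form of $\mathcal L_d$ and satisfies $h(\Sigma')\le(d\,h(\Sigma))^{c}$.*

*In particular, at most $d^{C}$ splittings turn $\Sigma_O$ into a fan which is cut by no form of $\mathcal L_d$.*

The second assertion follows from the first and 1.2(a).

**(2.3) Remark.** The exponent $C$ must grow with $n$. The line through $(1,a_2,\dots,a_n)$, with $1\le a_i\le d$, is defined by forms of $\mathcal L_d$. So it meets each cone of the final fan in a face, and these $d^{n-1}$ vectors are all vertices.

**(2.4)** We use the following form of the polyhedra game (see [7], [19]). A position is a finite non-empty set $\mathcal A\subset\mathbb N^n$. The first player chooses a non-empty $J\subseteq\{1,\dots,n\}$, and the second chooses $j\in J$. Then the $j$-th coordinate of each $a\in\mathcal A$ is replaced by $\sum_{i\in J}a_i$. The first player wins when one point of $\mathcal A$ is coordinatewise below all the others. Subtracting $1$ from the new coordinate, as is often done, only translates $\mathcal A$. We do not impose the permissibility condition on $J$ of the original game [17].

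**(2.5) Corollary.** *If $\mathcal A\subseteq\{0,\dots,d\}^n$, the first player can win in at most $d^C$ moves, by a strategy that depends only on $n$ and $d$.*

*Proof.* At each moment there is a basis $w_1,\dots,w_n$ such that the point coming from $a$ has coordinates $a\cdot w_i$. A move with $J=\{i,j\}$ splits $\langle w_i,w_j\rangle$, and the second player selects a half. Let the first player always choose the next edge of the current cone that is split in the sequence of 2.2. When none is left, no form $a-a'$ cuts the cone, so the points are totally ordered. ∎

## 3. PROOF OF THEOREM (2.2).

**(3.1)** A *flat* is a subspace of $\mathbb R^n$ defined by forms of $\mathcal L_d$. A fan $\Sigma$ *avoids* the flat $F$ if $|\Sigma|\cap F=\{0\}$.

**(3.2) Lemma.** *Let $F,F'$ be flats such that $\Sigma$ avoids $F\cap F'$, and put $Q=h(\Sigma)$. If $x\in F\cap|\Sigma|$ has height $1$ and $x'\in F'$, then*
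$$\|x-x'\|\ \ge\ \delta:=\frac1{(n+1)!\,(dQ)^{n+2}}.$$

*Proof.* Let $\ell_1,\dots,\ell_s$ be the forms of $\mathcal L_d$ that vanish on $F$ or on $F'$. Let $w_1,\dots,w_p$ be the vertices of a cone containing $x$. Consider the minimum of $\mu$ under the constraints
$$t_j\ge0,\qquad \sum t_j=1,\qquad -\mu\le\sum_j t_j\,\ell_i(w_j)\le\mu\quad(1\le i\le s).$$
It is positive, because $\Sigma$ avoids $F\cap F'$. It is attained at a vertex of a polyhedron in at most $n+1$ variables, whose constraints have integer coefficients of absolute value at most $dQ$. By Cramer's rule it is at least $1/((n+1)!\,(dQ)^{n+1})=dQ\delta$.

The coordinates of $x$ with respect to the $w_j$ have sum at least $1/Q$. Hence $|\ell_i(x)|\ge d\delta$ for some $i$. This $\ell_i$ does not vanish on $F$, so $\ell_i(x')=0$, and $d\delta\le|\ell_i(x-x')|\le d\,\|x-x'\|$. ∎

**(3.3)** We prove, by descending induction on $r$, that 2.2 holds for the fans that avoid all flats of dimension $\le r$. The case $r=0$ is the theorem. If $r=n-1$, a non-zero form of $\mathcal L_d$ has no zero on the section of any cone, and we take $\Sigma'=\Sigma$.

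Assume the statement for some $r$ with $1\le r\le n-1$. Let $\Sigma$ avoid the flats of dimension $\le r-1$, and put $Q=h(\Sigma)$. We call a quantity *bounded* if it is at most a power of $dQ$ with exponent depending only on $n$.

*Step 1.* Lemma 3.2 applies to any two distinct flats of dimension $r$. By 1.6 there is a descendant $\Sigma_1$ of bounded height and of mesh at most $\delta/3$. For each flat $F$ of dimension $r$, let $\Gamma_F$ consist of the cones of $\Sigma_1$ that meet $F\setminus\{0\}$, together with their faces. By 3.2, the supports of two different $\Gamma_F$ have no common point other than $0$.

*Step 2.* For each $F$ choose $n-r$ forms of $\mathcal L_d$ defining it, and apply 1.5 to $\Gamma_F$ with each of them in turn. By 1.2(b) we can do this inside $\Sigma_1$ for all $F$, without interference. Each new vertex comes from at most $n$ applications of 1.5. So the resulting fan $\Sigma_2$ has bounded height, whatever the number of flats.

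Let $\sigma\in\Sigma_2$ meet $F\setminus\{0\}$. Then $\sigma$ lies in a cone of $\Gamma_F$. It is therefore not cut by the chosen equations of $F$, and $\sigma\cap F$ is a face of $\sigma$. Moreover, $\sigma$ meets every other flat of dimension $r$ only at $0$.

Let $T$ be the set of vertices of $\Sigma_2$ that lie in flats of dimension $r$. For each cone $\tau_0+\rho_0$ of $\Sigma_2$ we obtain:

(a) its intersection with any flat of dimension $\le r$ is contained in $\tau_0$;

(b) each $\ell\in\mathcal L_d$ has constant sign (positive, negative or zero) on $\tau_0\setminus\{0\}$.

To see (b), suppose $\tau_0\neq\{0\}$, so that it lies in one flat $F$ of dimension $r$. Either $\ell$ vanishes on $F$, or $F\cap\ker\ell$ is a flat of dimension $r-1$, which $\Sigma$ avoids.

*Step 3.* Apply 1.4 to $\Sigma_2$ and $T$, with $R=d\,h(\Sigma_2)$. We get a fan $\Sigma_3$ of bounded height. By (a) and 1.4(i), the subfan $\Sigma_3\setminus T$ avoids all flats of dimension $\le r$. By (b) and 1.4(ii), applied to $\pm\ell$, we have:

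(c) if $\tau+\rho\in\Sigma_3$ and $\ell\in\mathcal L_d$, then either $\ell$ vanishes on $\tau$ or it does not cut $\tau+\rho$.

*Step 4.* By the inductive hypothesis, $\Sigma_3\setminus T$ has a descendant of bounded height which is cut by no form of $\mathcal L_d$. Perform the same splittings on $\Sigma_3$. By 1.2(c), each $\tau+\rho$ is divided into cones $\tau+\rho'$, where no $\ell\in\mathcal L_d$ cuts $\rho'$. In both cases of (c), $\ell$ does not cut $\tau+\rho'$. This completes the induction. ∎

## 4. PRINCIPALIZATION OF MONOMIAL IDEALS.

**(4.1)** Let $W$ be a regular noetherian scheme and $E$ a simple normal crossings divisor on $W$. An ideal is *monomial of degree $\le d$* if it is locally generated by a non-empty set of monomials, with exponents at most $d$, in the equations of the components of $E$.

Suppose that $E=E_1+\dots+E_n$, where each $E_i$ is regular, but possibly reducible or empty. To a sequence of splittings leading from $\Sigma_O$ to $\Sigma$ we attach a regular scheme $W_\Sigma\to W$, with regular divisors $D_w$ indexed by the vertices of $\Sigma$. We start with $D_{e_i}=E_i$. When $\langle u,w\rangle$ is split, we blow up $D_u\cap D_w$, call the exceptional divisor $D_{u+w}$, and replace the other divisors by their strict transforms. More generally, the star subdivision of a cone at the sum of its vertices corresponds to blowing up the intersection of their divisors.

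By induction, the $D_w$ have normal crossings, those through a given point are indexed by the vertices of a cone, and the pull-back of $\sum a_iE_i$ is $\sum_w(a\cdot w)D_w$.

**(4.2) Theorem.** *Assume that at most $n$ components of $E$ pass through any point of $W$. There is a sequence of at most $d^C$ blow-ups after which every monomial ideal of degree $\le d$ is invertible, with multiplicities at most $d^C$. Each center is regular, and is a disjoint union of closed strata of the total transform of $E$.*

*Proof.* For $j=n,n-1,\dots,2$, blow up the locus where $j$ of the strict transforms of the components of $E$ meet. At that moment no $j+1$ of them meet, so the center is regular. The total transform of $E$ is now supported on $n$ regular divisors: one for each blow-up, and the strict transform of $E$. Our ideals have become monomial of degree $\le nd$.

Apply 4.1 to the sequence that 2.2 provides for $\Sigma_O$ and $\mathcal L_{nd}$. Let $x^a,x^{a'}$ be two local generators of one of the ideals. Since $a-a'$ cuts no cone, at each point of $W_\Sigma$ one of them divides the other. So the ideal is invertible. Its multiplicity along $D_w$ is at most $nd\,h(w)$. ∎

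No bound smaller than $d$ is possible, as the ideal $(x_1,x_2^d)$ shows at the generic point of its support.

**(4.3) Theorem.** *Let $E=E_1+\dots+E_n$ be as in 4.1, let $\mathcal A\subseteq\{0,\dots,d\}^n$ be non-empty, and put $I=\sum_{a\in\mathcal A}\mathcal O_W(-\sum a_iE_i)$. Then $I$ is made invertible by at most $d^C$ blow-ups with regular centers, all lying over the locus where $I$ is not invertible.*

*Proof.* Put $\varphi(w)=\min_{a\in\mathcal A}a\cdot w$. Call a face of $O$ *bad* if $\varphi$ is not linear on it. A face that contains a bad face is bad. The ideal $I$ fails to be invertible at a point exactly when the $E_i$ through that point correspond to a bad face. Call $w\in O$ bad if the smallest face containing it is bad. If $w$ is bad, then so is $w+w'$ for all $w'\in O$. For a bad vertex $w$, the divisor $D_w$ lies over the non-invertible locus.

First subdivide every bad face at the sum of its vertices, in order of decreasing dimension. This takes at most $2^n$ blow-ups of the required kind, and gives a fan of height $\le n$. Let $T=\{e_1,\dots,e_n\}$. All vertices outside $T$ are bad, and $\varphi$ is linear on each cone spanned by elements of $T$.

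Next apply 1.4 with $R=nd$, obtaining a fan $\Sigma$. Then perform on $\Sigma$ the splittings that 2.2 provides for $\Sigma\setminus T$. Each edge that is split has an end outside $T$. So all new vertices are bad, and all centers are of the required kind. Their number is at most $d^C$ by 1.2(a).

It remains to see that $\varphi$ is linear on each final cone $\tau+\rho'\subseteq\tau+\rho\subseteq\tau_0+\rho_0$. Choose $a_0\in\mathcal A$ which computes $\varphi$ on $\tau_0$. For $a\in\mathcal A$, the form $a-a_0$ is $\ge0$ on $\tau_0$. If it does not vanish on $\tau$, it is $\ge0$ on $\tau+\rho$ by 1.4(ii), and $a$ can be left out of the minimum. The difference of any two remaining elements vanishes on $\tau$ and does not cut $\rho'$. So these elements are totally ordered as functions on $\tau+\rho'$, and the least of them is $\varphi$. ∎

The next result is the theorem of De Concini and Procesi with a polynomial bound. Here the fans of toric varieties are not subject to the conventions of 1.1.

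**(4.4) Corollary.** *Let $X,Y$ be $n$-dimensional toric varieties whose fans have the same support, with $X$ smooth. Assume that the generators of their rays have coordinates of absolute value at most $d$. There is a composition $X'\to X$ of at most $d^C$ blow-ups with smooth invariant centers such that $X'\to Y$ is a morphism. If $X$ is complete, $X'$ can be taken projective.*

*Proof.* The cones of both fans are defined by inequalities $\ell\ge0$ with $\ell\in\mathcal L_D$, where $D=n!\,d^{n}$. For such an $\ell$, let $A$ and $B$ be the divisors of zeros and of poles of the corresponding character on $X$. The ideal $\mathcal O(-A)+\mathcal O(-B)$ is monomial of degree $\le ndD$. By 4.2 we can make all these ideals invertible. Then no $\ell\in\mathcal L_D$ cuts the fan of $X'$, which therefore refines that of $Y$.

If $X$ is complete, $X'\to X$ factors through the toric variety $Y_0$ defined by the hyperplane arrangement of $\mathcal L_D$. This variety is projective, since its fan is the normal fan of a zonotope. As $X'\to X$ is a projective morphism, so is $X'\to Y_0$. ∎

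## 5. LOCAL UNIFORMIZATION.

**(5.1)** Let $k$ be algebraically closed of characteristic zero, and let $\Omega$ be an algebraic closure of $k(X_1,\dots,X_n)$. Take a valuation of $k(X)$ over $k$ which is non-negative on $k[X]$ and has residue field $k$. Extend it to a valuation $\nu$ of $\Omega$, with ring $V$.

Let $t_1,\dots,t_r\in V$ be algebraically independent and of positive value. Since $V$ is henselian, it contains the henselization of $k[t]_{(t)}$, which we denote by $k\{t\}$. We use the following standard facts.

- The ring $k\{t\}$ does not change if $t$ is replaced by another of its regular systems of parameters.
- It contains $k\{s\}$ whenever it contains the elements $s_i$.
- Its units are its elements of value $0$, and they have roots of all orders in it.

In this chapter a *monomial* of $k\{t\}$ is a unit times some $t^\alpha$, and its *degree* is $\sum\alpha_i$. Every divisor of a monomial is a monomial.

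A *local blow-up along $\nu$* is an inclusion
$$k\{t_1,\dots,t_n\}\subset k\{t_1,\ t_2/t_1-a,\ t_3,\dots,t_n\}.$$
Here $t$ is any regular system of parameters of the first ring with $\nu(t_1)\le\nu(t_2)$, and $a\in k$ is the residue of $t_2/t_1$. Thus we blow up a regular center of codimension two, and henselize at the center of $\nu$. Our sequences start from the henselization of $k[X]$ at the center of $\nu$.

**(5.2) Theorem.** *(a) Let $f\in k[X]$ be non-zero, of degree at most $d$. For every $\nu$ as above, at most $d^C$ local blow-ups along $\nu$ lead to a ring $k\{t\}$ in which $f$ is a monomial of degree at most $d^C$.*

*(b) With the same bounds, a non-zero ideal generated in degree at most $d$ can be made to be generated by one monomial.*

Part (b) follows from (a). Indeed, the ideal has at most $(d+1)^n$ generators of degree $\le d$. We apply (a) to their product, and then 2.2 to the resulting monomials, in the manner explained next.

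**(5.3)** A descendant $\Sigma$ of $\Sigma_O$, of height at most $Q$, can be *followed along $\nu$* from a ring $k\{t_1,\dots,t_n\}$. At each moment we have a cone $\langle w_1,\dots,w_n\rangle$ whose dual basis consists of Laurent monomials $u_1,\dots,u_n$ in $t$ that lie in $V$. The current ring is $k\{u_1-a_1,\dots,u_n-a_n\}$, where $a_i$ is the residue of $u_i$.

When an edge $\langle w_i,w_j\rangle$ of this cone is split, with $\nu(u_i)\le\nu(u_j)$, we pass to the half in which $u_j$ is replaced by $u_j/u_i$. This is a local blow-up if $a_i=0$, and it leaves the ring unchanged otherwise. So there are at most $(Q+1)^n$ local blow-ups. At the end $t^\gamma=\prod u_i^{\gamma\cdot w_i}$ for all $\gamma\in\mathbb Z^n$. In particular, each $t_j$ is a monomial of degree at most $nQ$.

**(5.4)** Let $A=k\{x_1,\dots,x_m\}$, with field of fractions $K$, and put $A_N=k\{x_1^{1/N},\dots,x_m^{1/N}\}$. We need three facts.

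(i) If the discriminant of a monic polynomial over $A$ is a monomial, then its roots lie in $A_N$ for some $N$. This is the theorem of Jung and Abhyankar ([14], [1]; for henselian rings see [12], XIII, 5.3).

(ii) If $a$, $b$ and $a-b$ are monomials of $A_N$, then one of $a,b$ divides the other. Otherwise, after removing their common factor, $a-b$ would be a non-unit divisible by no variable.

(iii) If $a\in A_N$ is a unit times $x^\gamma$, then $x^\gamma\in K(a)$, and $[K(x^\gamma):K]$ is the order of $\gamma$ in $\mathbb Q^m/\mathbb Z^m$. Indeed, the Galois group of $A_N$ over $A$ acts on $x^\gamma$ by a character of that order, and it preserves the residues of units.

**(5.5)** We prove 5.2(a) by induction on $n$, the case $n=1$ being clear. We may assume $\nu(f)>0$. Put $m=n-1$ and $z=X_n$. After a linear change of coordinates, and up to a constant factor, $f$ is monic in $z$. Its distinct roots $z_1,z_2,\dots$ lie in the algebraic closure $\Omega_0\subset\Omega$ of $k(X_1,\dots,X_m)$. Let $\Delta\in k[X_1,\dots,X_m]$ be the discriminant of $\prod(z-z_i)$. It is non-zero, of degree at most $d^2$. Choose a root $\zeta$ for which $\nu(z-\zeta)$ is largest.

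A *stage* is a system of parameters $(x_1,\dots,x_m,y)$ of a ring in our sequence, with $x_j\in\Omega_0$, such that:

(1) $A=k\{x\}$ contains $X_1,\dots,X_m$, and $\Delta$ is a monomial of $A$;

(2) $z=\phi+gy$, where $\phi,g\in A$ and $g$ divides $\Delta$;

(3) $\eta=(\zeta-\phi)/g$ is a non-unit of some $A_N$.

We take $N$ such that $A_N$ contains all the $z_i$. Their differences divide $\Delta$, so they are monomials. Let $\mu$ be the degree of the monomial $\Delta$, and put $e=[K(\zeta):K]\le d$.

To get a first stage, apply the inductive hypothesis to $\Delta$ and $\nu|\Omega_0$. Adjoin $y=z-\phi$ to all the rings obtained, where $\phi\in k$ is the residue of $z$, and take $g=1$. Both $\mu$ and the number of local blow-ups used so far are at most a power of $d$.

**(5.6) Lemma.** *After replacing $y$ by $y-\psi$, for a suitable non-unit $\psi\in A$, we have a stage in which either $\eta=0$, or $\eta$ is a unit times $x^\lambda$, with $\lambda\notin\mathbb Z^m$, and $g\eta$ divides $\Delta$.*

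*Proof.* Take for $\psi$ the mean of the conjugates of $\eta$ over $K$. Then $\eta$ is replaced by $\eta-\psi$, whose conjugates have mean zero. Suppose the new $\eta$ is not $0$. The differences of its conjugates have the form $(z_i-z_j)/g$, so they are monomials. By 5.4(ii), among the differences $\eta-\eta'$, with $\eta'\ne\eta$ a conjugate, there is one that divides all the others. Write it as a unit times $x^\lambda$. Then $gx^\lambda$ divides $\Delta$.

By averaging, $x^\lambda$ divides $\eta$. If $\eta/x^\lambda$ were a non-unit, every $\eta'/x^\lambda$ would be a non-unit. If $\lambda$ were integral, all the $\eta'/x^\lambda$ would have the same residue as $\eta/x^\lambda$. Both contradict the choice of $\lambda$. ∎

We always normalize a stage in this way. We call it *final* if $\nu(y-\eta)\le\nu(\eta)$; this includes the case $\eta=0$.

The next lemma removes one characteristic exponent by a toric modification, as in González Pérez's resolution of quasi-ordinary hypersurfaces [10]. What matters here is that $\mu$ grows only by a power of the factor by which $e$ drops.

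**(5.7) Lemma.** *Consider a stage that is not final, and let $q\ge2$ be the order of $\lambda$ in $\mathbb Q^m/\mathbb Z^m$. At most $\mu+(q^{2n+1}+1)^n$ local blow-ups lead to a stage with*
$$e'\le e/q,\qquad \mu'\le q^{3n+1}\mu .$$

*Proof.* We have $\nu(y)=\nu(x^\lambda)>\nu(x^{\lfloor\lambda\rfloor})$. So $\sum\lfloor\lambda_j\rfloor\le\mu$ local blow-ups, each dividing the last parameter by some $x_j$, replace $y$ by $y/x^{\lfloor\lambda\rfloor}$. They do not change $A$. After adjusting $g$ and $\eta$, we may assume $0\le\lambda_j<1$ for all $j$.

Put $\theta=y/x^\lambda$, which has value $0$. Then $\theta^q$ is a Laurent monomial in $(x,y)$. Its exponent $\ell=(-q\lambda,q)$ is a primitive vector, with entries of absolute value at most $q$. By 1.5, $\Sigma_O$ has a descendant of height at most $q(2q)^n\le q^{2n+1}$ that is not cut by $\ell$. Follow it along $\nu$, and let $B$ be the ring obtained. Number the $u_i$ of 5.3 so that $u_1,\dots,u_r$ are those of positive value.

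In $\theta^q=\prod u_i^{\ell(w_i)}$ no two exponents have opposite signs, and the product has value $0$. So only $u_{r+1},\dots,u_n$ occur. Changing the basis of the group they generate does not change $B$. Since $\ell$ is primitive, we may therefore assume $u_n=\theta^q$. In particular $\theta\in B$.

For $i\le m$, let $\bar u_i\in\Omega_0$ be obtained from the Laurent monomial $u_i$ by substituting $x^\lambda$ for $y$. It is $u_i$ times a power of $\theta$. Let $x_i'$ and $y'$ be obtained from $\bar u_i$ and $\theta$ by subtracting their residues. Then $(x',y')$ is a regular system of parameters of $B$.

Now write $x_j$ and $y$ as products of powers of the $u_i$, and make the same substitution, which sends $u_n$ to $1$. We find that the $x_j$ and $x^\lambda$ are monomials of $A'=k\{x'\}$, of degree at most $nq^{2n+1}\le q^{3n+1}$. Hence $A\subseteq A'$ and $A_N\subseteq A'_N$. This gives (1) and the bound for $\mu'$.

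If $a$ is the residue of $\theta$, then
$$z=(\phi+agx^\lambda)+gx^\lambda\,y' ,$$
which gives (2). The new $\eta$ is $\eta/x^\lambda-a$. It has positive value because $\nu(y-\eta)>\nu(x^\lambda)$, so (3) holds.

Finally, $K(x^\lambda)\subseteq K(\zeta)$ has degree $q$ over $K$, by 5.4(iii), and it is contained in the field of fractions of $A'$. So $e'\le e/q$. ∎

**(5.8)** *End of the proof of 5.2.* Apply 5.7 as long as possible. The product of the successive numbers $q$ is at most $d$. So we reach a final stage after at most $\log_2d$ applications, and $\mu$ is multiplied in all by at most $d^{3n+1}$. Thus $\mu$ and the number of local blow-ups remain bounded by a power of $d$.

At the final stage write, for each root $z_i$,
$$z-z_i=gy-g\eta+(\zeta-z_i).\tag{5.8.1}$$
Since the stage is final, $\nu(z-\zeta)=\min(\nu(gy),\nu(g\eta))$. By the choice of $\zeta$, $\nu(z-z_i)=\min(\nu(z-\zeta),\nu(\zeta-z_i))$. Hence the value of the sum (5.8.1) is the least of the values of its three terms.

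Each non-zero term is a unit times a product of rational powers of $x_1,\dots,x_m,y$, with exponents between $0$ and $\mu+1$. By 5.4(iii), the three exponent vectors have denominators at most $1$, $d$ and $d^2$ respectively. So the difference of any two has a positive multiple in $\mathcal L_D$, where $D=d^3(\mu+1)$.

Follow along $\nu$ the descendant of $\Sigma_O$ that 2.2 provides for $\mathcal L_D$, and let $k\{t\}$ be the ring obtained. In $k\{t^{1/N}\}$ the terms of (5.8.1) are totally ordered by divisibility. Dividing the sum by the least term gives an element of value $0$, that is, a unit. Hence each $z-z_i$ divides $gy$.

It follows that $f$ divides $(gy)^d$ in $k\{t^{1/N}\}$, and therefore in the normal ring $k\{t\}$. By 5.3, $(gy)^d$ is a monomial of degree at most $d(\mu+1)nD^c$. So $f$ is a monomial of at most that degree. The last step used at most $(D^c+1)^n$ local blow-ups, and the theorem is proved. ∎

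## 6. PROOF OF PROPOSITIONS (1.5) AND (1.6).

**(6.1)** *Proof of 1.5.* We use the familiar rule of combining the two extreme values (compare [8], [11], [9]). The point is to estimate the heights.

Call an edge *mixed* if $\ell$ cuts it. Its *size* is the pair $(a,b)$, with $a\ge b\ge1$, of the absolute values of $\ell$ at its vertices. While there are mixed edges, split one whose size is lexicographically largest. By 1.2(a), it suffices to prove the height bound for all vertices created; termination then follows.

For a cone $\sigma$, let $P^+(\sigma)$ and $P^-(\sigma)$ be the largest values of $\ell$ and of $-\ell$ at its vertices. If $\sigma$ contains the chosen edge, then by maximality $\ell$ takes the values $P^+(\sigma)$ and $-P^-(\sigma)$ at the ends of that edge.

Every vertex created belongs to the last term of a chain $\sigma_0\supset\sigma_1\supset\dots\supset\sigma_s$, where $\sigma_0\in\Sigma$ and $\sigma_{i+1}$ is a half of $\sigma_i$. Let $(a_i,b_i)$ be the size of the edge split in $\sigma_i$. Along the chain $P^+$ and $P^-$ do not increase, so neither do $a_i$ and $b_i$.

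Call step $i$ *positive* if $P^+(\sigma_i)\ge P^-(\sigma_i)$, and *negative* otherwise. Divide the steps into maximal runs of equal sign, numbered $1,\dots,p$. Let $m_j$ be the value of $a_i$ at the first step of run $j$, and put $m_{p+1}=1$. Then
$$m_{j+1}\le b_i\le a_i\le m_j\quad\text{for every step $i$ of run $j$.}\tag{6.1.1}$$
For instance, if run $j<p$ is positive, then $b_i=P^-(\sigma_i)$, while $m_{j+1}$ is a later value of $P^-$.

Consider a positive run $j$; negative runs are symmetric. It creates no vertex with $\ell<0$. So every vertex it creates has the form $v+w_1+\dots+w_l$, where all summands are vertices of the cone at the start of the run, $0<\ell(v)\le m_j$, and $\ell\le-m_{j+1}$ at each of $w_1,\dots,w_l$. As $\ell\ge0$ at the sum, $l\le m_j/m_{j+1}$. Hence the run multiplies the largest height by at most $1+m_j/m_{j+1}\le 2m_j/m_{j+1}$. The whole chain multiplies it by at most $2^pM$.

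We claim that $m_{j+n}\le m_j/2$ whenever $j+n\le p$. If not, (6.1.1) gives $m_j/2<b_i\le a_i\le m_j$ throughout the runs $j,\dots,j+n-1$. Each of their steps then requires two vertices with $|\ell|>m_j/2$, and replaces one of them by a vertex with $|\ell|=a_i-b_i<m_j/2$. A cone has at most $n$ vertices, so this can happen at most $n-1$ times. But these runs contain at least $n$ steps.

Therefore $p\le n(1+\log_2M)$, and $2^pM\le M(2M)^n$. ∎

**(6.2)** The *barycentric subdivision* of a fan has a vertex $b_S=\sum_{v\in S}v$ for each non-empty set $S$ of vertices that spans a cone. Its cones correspond to chains of such sets. It is a descendant of the fan, as observed for simplicial complexes by Lutz and Nevo [15].

To see this, take the vertices one at a time, and assume that the cones spanned by those preceding $v$ have been barycentrically subdivided. Split the edges $\langle v,b_S\rangle$, for $S$ a set of preceding vertices, in order of decreasing $|S|$. For a chain $S_1\subset\dots\subset S_l$, this divides $\langle v,b_{S_1},\dots,b_{S_l}\rangle$ into the cones
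$$\langle b_{S_1},\dots,b_{S_j},\ v+b_{S_j},\dots,v+b_{S_l}\rangle,\qquad 0\le j\le l,$$
where $b_{S_0}=0$. These are the required cones.

**(6.3) Lemma.** *Every fan $\Sigma$ has a descendant of height at most $4n\,h(\Sigma)$ whose mesh is at most $1-\frac1{4n}$ times that of $\Sigma$.*

*Proof.* We use the following remark. In a simplex, the points whose barycentric coordinate at a given vertex is at least $\alpha$ form a homothetic simplex, with ratio $1-\alpha$.

Put $Q=h(\Sigma)$, and call a vertex *light* if its height is at most $Q$. Split edges with two light ends for as long as possible. The heights stay $\le2Q$, so this stops by 1.2(a). Now each cone has at most one light vertex.

Let $T$ be the set of light vertices, and pull $k_v=\lceil Q/h(v)\rceil$ times towards each $v\in T$. These operations affect different cones, and $Q\le k_vh(v)\le2Q$. Afterwards every vertex outside $T$ has height in $(Q,4Q]$. A cone containing $v\in T$ has vertices $v$ and $w+k_vv$, with $h(w)\le2Q$. In the section of the cone from which it came, they all have barycentric coordinate at least $1/3$ at $v$. So its section has diameter at most $2/3$ of the mesh of $\Sigma$.

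Finally, take the barycentric subdivision, which has height at most $4nQ$. It remains to consider its cones that lie in a cone $\rho$ with no light vertex. The vertices $b_S$ of such a cone have a common summand $v$. In the section of $\rho$, their barycentric coordinates at $v$ are $h(v)/h(b_S)\ge1/(4n)$, and the remark applies. ∎

**(6.4)** *Proof of 1.6.* Apply 6.3 a total of $s=\lceil4n\ln(2/\varepsilon)\rceil$ times. The mesh becomes at most $2\exp(-s/(4n))\le\varepsilon$. The height is multiplied by at most $(4n)^s\le4n\,(2/\varepsilon)^{4n\ln(4n)}$. ∎

## REFERENCES.

[1] S. S. Abhyankar, *On the ramification of algebraic functions*, Amer. J. Math. 77 (1955), 575–592.

[2] P. Bakhtary, *Sharp bounds and canonical blow-ups for toric projectivization*, arXiv:2605.25013.

[3] E. Bierstone, D. Grigoriev, P. Milman and J. Włodarczyk, *Effective Hironaka resolution and its complexity*, Asian J. Math. 15 (2011), 193–228.

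[4] E. Bierstone, D. Grigoriev, P. Milman and J. Włodarczyk, *Effective resolution of singularities*, arXiv:2511.07639.

[5] G. Binyamini and D. Novikov, *Complex cellular structures*, Ann. of Math. 190 (2019), 145–248.

[6] R. Blanco, *Complexity of Villamayor's algorithm in the non exceptional monomial case*, arXiv:0704.3416.

[7] C. Bogner and S. Weinzierl, *Resolution of singularities for multi-loop integrals*, Comput. Phys. Commun. 178 (2008), 596–610.

[8] C. De Concini and C. Procesi, *Complete symmetric varieties II. Intersection theory*, Adv. Stud. Pure Math. 6 (1985), 481–513.

[9] S. A. Gaube and B. Schober, *Algorithmic local monomialization of a binomial: a comparison of different approaches*, arXiv:2012.14910.

[10] P. D. González Pérez, *Toric embedded resolutions of quasi-ordinary hypersurface singularities*, Ann. Inst. Fourier 53 (2003), 1819–1881.

[11] R. A. Goward, *A simple algorithm for principalization of monomial ideals*, Trans. Amer. Math. Soc. 357 (2005), 4805–4812.

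[12] A. Grothendieck, *Revêtements étales et groupe fondamental (SGA 1)*, Lecture Notes in Math. 224, Springer (1971).

[13] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero I, II*, Ann. of Math. 79 (1964), 109–326.

[14] H. W. E. Jung, *Darstellung der Funktionen eines algebraischen Körpers zweier unabhängigen Veränderlichen $x,y$ in der Umgebung einer Stelle $x=a$, $y=b$*, J. Reine Angew. Math. 133 (1908), 289–314.

[15] F. H. Lutz and E. Nevo, *Stellar theory for flag complexes*, Math. Scand. 118 (2016), 70–82.

[16] M. de Moraes and J. Novacoski, *Perron transforms and Hironaka's game*, J. Algebra 563 (2020), 100–110.

[17] M. Spivakovsky, *A solution to Hironaka's polyhedra game*, in *Arithmetic and Geometry II*, Progr. Math. 36, Birkhäuser (1983), 419–432.

[18] O. Zariski, *Local uniformization on algebraic varieties*, Ann. of Math. 41 (1940), 852–896.

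[19] D. Zeillinger, *A short solution to Hironaka's polyhedra game*, Enseign. Math. 52 (2006), 143–158.
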